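\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\lie}{{\mathfrak g}}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Nm}{{\rm N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
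\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Composition of all ideal classes,\\[2mm] and a cube law from $E_6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Gauss composition to all ideal classes, invertible or not, of a monogenic order of arbitrary degree. The composite of two classes is a finite linear combination of classes. The law is commutative and associative, and it comes from a multiplicity one theorem for a family of Hecke operators.

In degree two the structure constants count Bhargava's cubes, including the non-projective ones. In degree three they count rank one elements of the Lie algebra $E_6$ over $\Z$, which we show to be the analogue of the cubes for monogenic cubic rings.
\end{abstract}

\tableofcontents

\section{Introduction}

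\subsection{Composition beyond the projective orbits}

Gauss composed primitive binary quadratic forms, that is, invertible ideal classes of quadratic rings. Bhargava \cite{bh1} recovered this law from $2\times2\times2$ cubes of integers, and found several others. His parametrizations cover all nondegenerate orbits, but only the \emph{projective} orbits, which correspond to invertible ideals, are composed. Krutelevich \cite{kr} related the spaces attached to quadratic rings to cubic Jordan algebras, and looked for further laws among larger groups. For his new examples, of types $D_6$ and $E_7$, the projective elements of a given norm form a single orbit, so the resulting groups are trivial.

This leaves two questions. Can the non-projective classes be composed as well? And does an exceptional group carry a nontrivial cube law of its own? We answer both affirmatively, the first in every degree.

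Let $f\in\Z[x]$ be monic of degree $n$ with nonzero discriminant. Put $R=\Z[\theta]=\Z[x]/(f)$ and $E=R\otimes\Q$. By an \emph{ideal} we mean an $R$-stable lattice of rank $n$ in $E$. The classes of ideals modulo $E^\times$ are the $\GL_n(\Z)$-conjugacy classes of integer matrices with characteristic polynomial $f$ \cite{lm}. We write $\Nm(I)=[R:I]\in\Q_{>0}$ and $I^*=(R:I)$. The ordinary product of ideals lacks the basic features of composition: the norm is not multiplicative, and $II^*\neq R$ unless $I$ is invertible. Call a triple of ideals \emph{balanced} if
\begin{equation}\label{bal}
\Nm(I)\Nm(J)\Nm(K)=1,\qquad IJK\subset R,\qquad I^*J^*K^*\subset R .
\end{equation}
For $n=2$ the last condition follows from the others, and this is Bhargava's notion.

\medskip\noindent{\bf Theorem~\ref{thm:main}}
{\em The $\Q$-vector space with basis the ideals of $R$ has a commutative and associative product
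$$[I]*[J]=\sum_K c(I,J,K)\,[K^*]$$
with the following properties.
\begin{itemize}
\item[\rm(i)] If $I$ is invertible, then $[I]*[J]=[IJ]$.
\item[\rm(ii)] The number $c(I,J,K)$ is symmetric in $I,J,K$ and equals $c(I^*,J^*,K^*)$. In particular $[R]$ occurs in $[I]*[J]$ exactly when $J=I^*$, and then with coefficient $1$.
\item[\rm(iii)] $c(I,J,K)=0$ unless the triple is balanced.
\item[\rm(iv)] Each Hecke operator $H$ of Definition~\ref{def:hecke}, at each prime, is multiplication by $H[R]$.
\end{itemize}
These properties determine the product.}
\medskip

The product descends to ideal classes. It makes their span a semisimple algebra containing the group algebra of $\Pic(R)$. Thus the set of all ideal classes has a character theory, with as many characters as classes (Corollary~\ref{cor:char}).

For $n=2$ we show that $c(I,J,K)=1$ on every balanced triple. So the cube law is associative for all binary quadratic forms, once it is read as a count of cubes. For $n=3$ the cubes are replaced by elements of the Lie algebra of the norm-preserving group of the split exceptional Jordan algebra. Let $\lie_\Z$ be the Chevalley lattice of this Lie algebra, which has type $E_6$ and contains $\mathfrak{sl}_3^{\,3}$. An element has \emph{rank one} if it is conjugate to a root vector over $\overline\Q$. Its three components in $\mathfrak{sl}_3^{\,3}$ then have a common characteristic polynomial.

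\medskip\noindent{\bf Theorems~\ref{thm:e6} and~\ref{thm:cubic}}
{\em Let $n=3$.
\begin{itemize}
\item The $\SL_3(\Z)^3$-orbits of rank one elements of $\lie_\Z$ with characteristic polynomial $f$ correspond bijectively to the equivalence classes of balanced triples of ideals of $R$. The projective orbits form a group isomorphic to $\Pic(R)^2$.
\item If a balanced triple $(I,J,K)$ corresponds to $X\in\lie_\Z$, then
$$c(I,J,K)=\sum_{d\ge1,\ X/d\,\in\,\lie_\Z}d^2 .$$
\end{itemize}}

For $n\ge4$ we prove only that the structure constants are rational. We do not know whether they are nonnegative integers, and we do not prove that they are independent of the generator $\theta$.

\subsection{Connection with earlier work}

Ideal classes in higher degree were parametrized by Bhargava \cite{bh2} and Wood \cite{wood}, and Pollack \cite{po} developed twisted versions of Bhargava's laws for Freudenthal modules. The ideal classes of cubic orders under ordinary multiplication are studied in \cite{chl}. We know of no earlier law of the above kind on non-invertible classes, even for $n=2$.

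Summing over the subideals of a given index is the obvious way to define Hecke operators, but for singular rings such operators need not commute; compare \cite{hj}. We weight each subideal by a Gauss sum, taken over deformations to a power series ring. This is modelled on the work of Braverman, Kazhdan, Polishchuk and Wong \cite{bkp,bkpw}. They construct commuting Hecke operators for nilpotent thickenings of curves over finite fields, and relate thickenings of length two to Higgs bundles. The principle that commuting Hecke operators with a cyclic vector define a product is that of the multiplication kernels of Kontsevich and Odesskii \cite{ko}.

Our main task is to prove that $[R]$ is a cyclic vector, however singular $R$ may be (Theorem~\ref{thm:span}). The device of adjoining a vector to a module, used there, was suggested by Bernstein's theorem on mirabolic-invariant distributions \cite{be}.

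Over $\C$, the cubes and the cone of rank one elements of $E_6$ are the varieties attached by Moore and Tachikawa \cite{mt} to a three-punctured sphere, for $\SL_2$ and $\SL_3$. Gaiotto \cite{ga} relates the first of them to multiplication kernels. The geometric normal form in Lemma~\ref{lem:nf} is known in that literature \cite{ta}. The proof of Theorem~\ref{thm:cubic} is a counting version of the duality studied in \cite{gnt}. None of our proofs depends on these works.

\subsection{Organization of the paper}

In Section~\ref{s:hecke} we define the Hecke operators and prove that they commute. Section~\ref{s:span} contains the main technical result, Theorem~\ref{thm:span}. The composition law is constructed in Section~\ref{s:law}. In Section~\ref{s:small} we compute it in degrees two and three, using the Freudenthal module $\wedge^3F^6$ in the cubic case. The Appendix contains an elementary count of submodules.

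\subsection{Notation and conventions}

In local statements $O$ is a complete discrete valuation ring with uniformizer $\pi$, valuation $\val$, fraction field $F$ and a residue field with $q$ elements. We fix a character $\psi$ of $F$ that is trivial on $O$ and nontrivial on $\pi^{-1}O$. Then $R=O[\theta]=O[x]/(f)$, with $f$ monic of degree $n$ and nonzero discriminant, and $E=R\otimes F$. Lengths are lengths over $O$.

Both locally and globally, let $\lambda(y)$ be the coefficient of $\theta^{n-1}$ in $y\in E$. The form $\lambda(yz)$ is perfect on $R$, so $I^*$ is the dual lattice of $I$. Hence $I^{**}=I$ and $\Nm(I^*)=\Nm(I)^{-1}$.

We put $\Sigma=O[[s]]$. It is a compact regular local ring of dimension two, with maximal ideal $\mm$. A matrix over $F[[s]]$ is written $A=A_0+sA_1+\cdots$. A \emph{random} element of a compact group, or of a coset of one, is taken with respect to Haar probability measure, and $\Ex$ denotes expectation.

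\section{Hecke operators on ideals}\label{s:hecke}

\subsection{Gauss sums of finite modules}

A \emph{deformation of length $m$} is a finitely generated $\Sigma$-module $L$ such that $s$ is injective on $L$ and $L/sL$ has length $m$. By Nakayama's lemma, a surjection between deformations of the same length is an isomorphism. Lifting a presentation of $L/sL$, we see that the deformations of length $m$ are the modules
$$L_A=\Sigma^r/A\Sigma^r,\qquad A\in M_r(\Sigma),\quad \val\det A_0=m .$$
Let $\chi_L=(\det A)$ be the Fitting ideal of $L=L_A$. For $x\in\End_O(L/sL)$, lifted to $X\in M_r(O)$, put
$$\varepsilon(L,x)=\psi\bigl(\tr XA_1A_0^{-1}\bigr).$$
A \emph{random deformation} of a finite module $N=O^r/A_0O^r$ is $L_A$ for random $A\in A_0+sM_r(\Sigma)$, together with the identification $L_A/sL_A=N$.

\begin{lemma}
The number $\varepsilon(L,x)$ depends only on $L/s^2L$ and $x$. The distribution of a random deformation of $N$ does not depend on the presentation of $N$.
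\end{lemma}

\pf Replacing $X$ by $X+A_0Z$ changes the trace by an element of $O$. Any two square presentations, over $O$ or over $\Sigma/s^2$, are related by the moves $A\mapsto UAV$, with $U,V$ invertible, and $A\leftrightarrow A\oplus1$. The first move replaces $X$ by $U_0XU_0^{-1}$ and changes the trace by
$$\tr(XU_0^{-1}U_1)+\tr(A_0^{-1}XA_0V_1V_0^{-1}).$$
This lies in $O$, because $A_0^{-1}XA_0$ is integral. The second move does not change the trace.

For the last assertion only the second move needs attention. A random deformation of $A_0\oplus1$ has the form $\left(\begin{smallmatrix}A&sB\\ sC&u\end{smallmatrix}\right)$ with $u$ a unit. Elimination replaces it by $A-s^2Bu^{-1}C$, which is again random in $A_0+sM_r(\Sigma)$. \ep

\begin{defn}\label{def:hecke}\rm
A \emph{test function of degree $m$} is a complex function $\phi$ on the principal ideals $(\chi)\subset\Sigma$ with $\val\chi(0)=m$, which for some $r$ depends only on the ideal $(\chi,s^r)$. We extend it by zero to the other principal ideals. For a finite $O[x]$-module $N$ put
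$$\Phi_\phi(N)=\Ex\,\bigl[\phi(\chi_L)\,\varepsilon(L,x)\bigr],$$
where $L$ is a random deformation of the $O$-module $N$. The \emph{Hecke operator} $H_\phi$ acts on the complex vector space with basis the ideals of $R$ by
$$H_\phi[J]=\sum_{M\subset J}\Phi_\phi(J/M)\,[M].$$
Here $M$ runs over the subideals of colength $m$, and $x$ acts as $\theta$.
\end{defn}

The expectation is a finite average. The operator $H_\phi$ is bounded for the inner product in which the ideals are orthonormal, and we denote its adjoint by $H_\phi^\dagger$.

\begin{lemma}\label{lem:prop}\
\begin{itemize}
\item[\rm(i)] For $a\in O$ and $m\ge0$, let $Q_{a,m}[J]$ be the sum of the $[M]$ with $(\theta-a)J\subset M\subset J$ and $J/M$ of length $m$. Then $Q_{a,m}$ is a Hecke operator.
\item[\rm(ii)] $\Phi_\phi(J/M)=\Phi_\phi(M^*/J^*)$.
\item[\rm(iii)] Applying an automorphism of $\C$ to the matrix entries of a Hecke operator gives a Hecke operator.
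\end{itemize}
\end{lemma}

\pf (i) Take $\phi(\chi)=\psi(-a\chi'(0)/\chi(0))$. Then $\Phi_\phi(N)$ is the average of $\psi(\tr A_0^{-1}(X-a)A_1)$ over $A_1$. It is $1$ if $x-a$ kills $N$, and $0$ otherwise.

(ii) If $J/M$ is presented by $(A_0,X)$, then $M^*/J^*$ is presented by the transposes of $A_0$ and $A_0^{-1}XA_0$. Substitute $A\mapsto A^t$.

(iii) An automorphism of $\C$ takes $\psi(y)$ to $\psi(uy)$ for some $u\in O^\times$. Substitute $s\mapsto us$. \ep

\subsection{Commutativity}

\begin{lemma}\label{lem:refac}
For independent random $A,B\in M_n(\Sigma)$, the triples
$$\bigl(AB^{-1},(\det A),(\det B)\bigr)\quad\text{and}\quad\bigl(B^{-1}A,(\det A),(\det B)\bigr)$$
have the same distribution.
\end{lemma}

\pf Consider matrices $P=\binom{A}{B}$ and $Q=(B',-A')$ over $\Sigma$, of sizes $2n\times n$ and $n\times 2n$. Call such a matrix \emph{generic} if its maximal minors generate an ideal of finite index. This is an open condition. It holds almost surely, because $\det A$ and $\det B$ are almost surely coprime: a nonzero polynomial over the infinite compact domain $\Sigma/\mathfrak p$, for $\mathfrak p$ of height one, vanishes only on a null set.

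Let $P$ be generic. Then $C={\rm coker}\,P^t$ is finite, and it has a free resolution $0\to\Sigma^n\to\Sigma^{2n}\to\Sigma^n$ with maps $Q_P^t$ and $P^t$, for some $Q_P$. Dualizing, we find that $Q_P$ is generic, with cokernel ${\rm Ext}^2(C,\Sigma)$ of the same order as $C$. The solutions of $QP=0$ form the group $M_n(\Sigma)Q_P$, and the generic solutions form the set $\GL_n(\Sigma)Q_P$.

Let $\cal Z$ be the set of generic pairs with $QP=0$. On $\cal Z$ the complementary maximal minors of $P$ and $Q$ agree up to sign and a common unit. So $(\det A)=(\det A')$ and $(\det B)=(\det B')$. Also $AB^{-1}=B'^{-1}A'$ whenever $\det B\ne0$. It therefore suffices to find a measure on $\cal Z$ whose two marginals are multiples of Haar measure.

For a compact open set $U$ of generic pairs, consider
$$\lim_{k\to\infty}\frac{\vol\{(P,Q)\in U:\ QP\in\mm^kM_n(\Sigma)\}}{\vol\,\mm^kM_n(\Sigma)} .$$
For fixed $P$, the map $Q\mapsto QP$ is a homomorphism of compact groups whose image is open of index $|C|^n$. This index is locally constant in $P$. Hence the limit is $\int_{U\cap\cal Z}|C|^n\,d\nu_1$, where $\nu_1$ is given by Haar measure in $P$ followed by Haar measure on $M_n(\Sigma)Q_P$. Exchanging the roles of $P$ and $Q$ expresses the same limit as $\int_{U\cap\cal Z}|C|^n\,d\nu_2$, with $\nu_2$ defined symmetrically. So $\nu_1=\nu_2$ on $\cal Z$, and this is the required measure. \ep

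\begin{prop}\label{prop:comm}
The operators $H_\phi$, their adjoints, and the translations $[J]\mapsto[tJ]$ for $t\in E^\times$ all commute with each other.
\end{prop}

\pf The assertion about translations is clear. Identify $E$ with $F^n$, so that $\theta$ becomes a matrix. Extend a function $u$ on ideals by zero to all lattices, and put
$$\tilde u(g)=\psi(\tr\theta g_1g_0^{-1})\;u(g_0O^n),\qquad g\in\GL_n(F[[s]]).$$
Let $T_\phi$ be the transpose of $H_\phi$, acting on functions. We claim that
\begin{equation}\label{conv}
\int\phi(\det A)\,\tilde u(gA)\,dA=c_m\,\widetilde{T_\phi u}(g),\qquad
\int\overline{\phi(\det B)}\,\tilde u(gB^{-1})\,dB=c_m\,\widetilde{T_\phi^\dagger u}(g),
\end{equation}
where the integrals are over $M_n(\Sigma)$ and $c_m=q^{-mn}\vol\GL_n(O)$.

The function $\ell(g)=g_1g_0^{-1}$ satisfies $\ell(gA)=\ell(g)+g_0\ell(A)g_0^{-1}$ and $\ell(B^{-1})=-B_0^{-1}B_1$. If $g_0O^n$ is an ideal, (\ref{conv}) follows on grouping the matrices according to the lattice $g_0A_0O^n$, respectively $g_0B_0^{-1}O^n$. If $g_0O^n$ is not an ideal, substitute $A\mapsto(1+sZ)A$, respectively $B\mapsto B(1+sZ)^{-1}$, with $Z\in M_n(O)$. This multiplies the integral by $\psi(\tr g_0^{-1}\theta g_0Z)$, which differs from $1$ for some $Z$. So both sides vanish.

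By (\ref{conv}) and Lemma~\ref{lem:refac}, $T_\phi$ commutes with $T_{\phi'}^\dagger$ for all $\phi,\phi'$. In particular these operators are normal. Fuglede's theorem \cite{fu} states that a bounded operator commuting with a normal operator commutes with its adjoint. Hence $T_\phi$ also commutes with $T_{\phi'}$. \ep

\section{Multiplicity one}\label{s:span}

Fix $m\ge1$. The ring $O[x]$ has finitely many ideals of colength $m$. This section is devoted to the following result.

\begin{theorem}\label{thm:span}
Every complex function on the set of ideals $\ia\subset O[x]$ of colength $m$ has the form $\ia\mapsto\Phi_\phi(O[x]/\ia)$ for some test function $\phi$.
\end{theorem}

A linear relation among the values $\Phi_\phi(O[x]/\ia)$ gives a function $\Psi(L,v)$ of a deformation and a vector, orthogonal to all functions of $\chi_L$. We will pair $\Psi$ with a truncated sum of its own translates over the modules commensurable with $L$. This sum is a function of $\chi_L$. In the limit every translate cancels except $\Psi$ itself, which forces $\Psi=0$.

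\subsection{Commensurable deformations}

Let $dL$ be the finite measure on isomorphism classes of deformations of length $m$ given by
$$\int g(L)\,dL=\sum_N\frac1{|\Aut_ON|}\;\Ex\,[\,g(\text{a random deformation of }N)\,],$$
where $N$ runs over the $O$-modules of length $m$. Measurability refers to the reductions modulo the powers of $s$. Let $de$ be Haar probability measure on the tuples $e=(e_1,\dots,e_m)\in L^m$.

\begin{lemma}\label{lem:mass}
For $r\ge1$, every isomorphism class modulo $s^r$ of pairs $(L,e)$, with $e$ generating $L$, has mass $q^{-m^2r}$ for $de\,dL$.
\end{lemma}

\pf Let $\bar L$ be the underlying module of the class, so that $|\bar L|=q^{mr}$. Present $N=\bar L/s\bar L$ by an $m\times m$ matrix $A_0$. An isomorphism $L_A/s^rL_A\to\bar L$ is a row $y\in\bar L^m$ which induces an automorphism of $N$ and satisfies $yA=0$. The first condition holds for $|\Aut N|\,|s\bar L|^m$ rows. For each of them $yA$ is uniformly distributed in $(s\bar L)^m$. So the expected number of isomorphisms is $|\Aut N|$. Each accounts for a set of tuples $e$ of measure $|\bar L|^{-m}$, and these sets are disjoint. \ep

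A submodule $L'\subset L[1/s]$ is \emph{commensurable} with $L$ if $s^rL\subset L'\subset s^{-r}L$ for some $r$. It is then a deformation of length $m$. Moreover $\chi_{L'}=\chi_L$, since $L$ and $L'$ agree at all primes of height one. Put
$$M_t=L\cap s^{-t}L',\qquad \Fil_t=\text{the image of $M_t$ in }L/sL\qquad(t\in\Z).$$
The \emph{type} of $(L,L')$ is the sequence $\mu=(\mu_1\le\dots\le\mu_m)$ in which $t$ occurs with multiplicity the length of $\Fil_t/\Fil_{t-1}$. We have $M_t\cap sL=sM_{t+1}$. Descending induction on $t$ shows that $L/M_t$ has length $\sum_i\max(0,\mu_i-t)$. In particular the generalized index $[L:L']$ is $q^{|\mu|}$, where $|\mu|=\sum\mu_i$. Let $w\ge1$ be the number of composition series of $L/sL$ refining $\Fil$.

Define
$$\Omega_\mu=\bigl\{A\in M_m(\Sigma):\ A_{jj}\in\pi+s\Sigma,\quad A_{ij}\in s^{\max(1,\,\mu_i-\mu_j)}\Sigma\ \text{ for }i>j\bigr\}.$$
For $A\in\Omega_\mu$ let $e_i$ be the standard generators of $L_A$, and put $L'_A=\sum_i\Sigma s^{\mu_i}e_i$. The matrix $A'$ with entries $A'_{ij}=s^{\mu_j-\mu_i}A_{ij}$ is integral and has the same determinant as $A$. It presents $L'_A$ on the generators $s^{\mu_i}e_i$.

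\begin{lemma}\label{lem:pairs}
For $A\in\Omega_\mu$ the pair $(L_A,L'_A)$ has type $\mu$, and
\begin{equation}\label{Mt}
M_t=\sum_i\Sigma\, s^{\max(0,\,\mu_i-t)}e_i .
\end{equation}
For every bounded measurable function $g$ of pairs,
$$\int\sum_{L'\text{ of type }\mu}g(L,L')\,dL=(q-1)^{-m}\;\Ex_{A\in\Omega_\mu}\bigl[w^{-1}g(L_A,L'_A)\bigr].$$
\end{lemma}

\pf {\bf Step 1.} Let $P=\Sigma^m$ and $P'=\bigoplus s^{\mu_i-t}\Sigma$. The matrix $A$ preserves the free modules $P$, $P'$ and $P+P'$, and $s$ is injective on its cokernel on each of them. Suppose $y\in P$ and $y'\in P'$ have the same image in $L_A[1/s]$. Then $y-y'=A(z-z')$ with $z\in P$ and $z'\in P'$, so $y-Az\in P\cap P'$. This proves (\ref{Mt}). Since $A_0$ is upper triangular with diagonal entries $\pi$, the type is $\mu$.

{\bf Step 2.} Let $(L,L')$ be any pair of type $\mu$. A \emph{frame} is a tuple $e$ with $e_j\in M_{\mu_j}$ such that, for each $j$, the images of $e_1,\dots,e_j$ generate a submodule $N_j\subset L/sL$ of length $j$. For a frame, (\ref{Mt}) holds by descending induction on $t$. In particular $e$ determines $L'$. Let
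$$L_j=\sum_{i<j}\Sigma e_i+\sum_{i\ge j}\Sigma s^{\max(1,\,\mu_i-\mu_j)}e_i$$
be the preimage of $N_{j-1}$ in $M_{\mu_j}$. The number $\beta_j=[L:L_j]^{-1}$ depends only on $\mu$ and $j$. As $\pi e_j\in L_j$, there is $A\in\Omega_\mu$ with $eA=0$, and then $L\cong L_A$. So the framed pairs are exactly those of Step~1.

Once the composition series $(N_j)$ is chosen, $e_j$ ranges over a set of measure $(q-1)\beta_j$. Hence the frames of $(L,L')$ have total measure $w(q-1)^m\prod\beta_j$.

{\bf Step 3.} Let $r>\mu_m-\mu_1$. Then $\Omega_\mu+s^rM_m(\Sigma)=\Omega_\mu$, so the set of framed $(L,e)$ is a union of classes modulo $s^r$. Fix such an $(L,e)$. A random $A\in\Omega_\mu$ yields its class if and only if $eA\equiv0$ modulo $s^rL$. The entries of $eA$ are independent, and the $j$-th is random in $L_j$. So this has probability $q^{-m^2r}/\prod\beta_j$. By Lemma~\ref{lem:mass}, the restriction of $de\,dL$ to the framed $(L,e)$ is $\prod\beta_j$ times the distribution of $(L_A,e)$. Dividing by the measure of the set of frames gives the formula. \ep

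\subsection{The index of a random vector}

For $v\in L$ let $\ind(L,v)\le\infty$ be the length of $L/\Sigma v$.

\begin{lemma}\label{lem:mom}
For random $A\in\Omega_\mu$ and random $v\in L_A$, every moment of $\ind(L_A,v)$ is bounded independently of $\mu$.
\end{lemma}

\pf Write $i(g,h)$ for the length of $\Sigma/(g,h)$. For $g\ne0$ we have $i(g,h)=\sum_\nu m_\nu\,\nu(h)$, where $\nu$ runs over the valuations of the branches of $g$ and the $m_\nu$ are positive integers depending only on $g$. Let $\nu(\mm)$ be the least value of $\nu$ on $\mm$, and put $d(g)=\sum m_\nu\,\nu(\mm)$. Then $d(gg')=d(g)+d(g')$, and $d(g)\le i(g,h)$ for all $h\in\mm$.

Suppose $i(g,a)<\infty$, let $b\in\Sigma$, and let $y\in\Sigma$ be random. The $y$ with $\nu(ay+b)\ge\nu(a)+k\nu(\mm)$ lie in one coset of the ideal $\{\nu\ge k\nu(\mm)\}$, whose index is at least $q^k$. Minkowski's inequality now gives, for the $L^r$-norm in $y$,
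\begin{equation}\label{mink}
\|\,i(g,ay+b)\,\|_r\le i(g,a)+C_r\,d(g),
\end{equation}
with $C_r$ depending only on $r\ge1$.

Lift $v$ to a random column in $\Sigma^m$, and let $B=(A\,|\,v)$. Take the rows $j,\dots,m$ of $B$. Let $\chi_j$ be their minor in the columns $j,\dots,m$, and $D_j$ their minor in the columns $j+1,\dots,m+1$. Put $\chi_{m+1}=D_{m+1}=1$ and $\ell_j=i(s\chi_j,D_j)$. The module $L_A/\Sigma v$ has $m$ generators and is killed by $\chi_1$ and $D_1$. So $\ind(L_A,v)\le m\ell_1$.

We bound $\|\ell_j\|_r$ by descending induction, starting from $\ell_{m+1}=0$. Since $\chi_{j+1}(0)=\pi^{m-j}$, we have $d(s\chi_{j+1})\le m$. The minor $D_j$ is an affine function of the random entry $B_{j,j+1}\in\Sigma$ with coefficient $D_{j+1}$, and $\chi_{j+1}$ does not involve this entry. By (\ref{mink}), the number $\ell'=i(s\chi_{j+1},D_j)$ satisfies
$$\|\ell'\|_r\le\|\ell_{j+1}\|_r+C_rm .$$
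Next write $B_{jj}=\pi+sy$. Then $\chi_j$ is an affine function of $y$ with coefficient $s\chi_{j+1}$, and $D_j$ does not involve $y$. Both $d(D_j)$ and $i(s,D_j)$ are at most $\ell'$. So (\ref{mink}) with $g=D_j$ gives $\|\ell_j\|_r\le(2+C_r)\|\ell'\|_r$. \ep

Taking $\mu=0$, we see in particular that $\ind(L,v)<\infty$ almost everywhere for $dv\,dL$.

\subsection{Proof of Theorem~\ref{thm:span}}

Let $\xi$ be a function on the ideals of colength $m$ such that $\sum_\ia\xi(\ia)\Phi_\phi(O[x]/\ia)=0$ for all $\phi$. We must show that $\xi=0$.

For $v\in L$, with image $\bar v$ in $N=L/sL$, put
$$\Psi(L,v)=\sum_x\xi\bigl({\rm Ann}_{O[x]}\,\bar v\bigr)\,\varepsilon(L,x),$$
the sum being over the $x\in\End_ON$ with $O[x]\bar v=N$. Put $\Psi(L,v)=0$ for $v\in L[1/s]\setminus L$. The function $\Psi$ is bounded and depends only on $L/s^2L$ and $\bar v$. The group $\Aut N$ acts freely on the pairs $(x,\bar v)$ with $O[x]\bar v=N$, and as $N$ varies the orbits correspond to the ideals $\ia$. Therefore
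\begin{equation}\label{orth}
\iint\Psi(L,v)\,\phi(\chi_L)\,dv\,dL=q^{-m}\sum_\ia\xi(\ia)\,\Phi_\phi(O[x]/\ia)=0 .
\end{equation}

{\bf Step 1. The test function.} If $\ind(L,v)<\infty$, then $\Sigma v$ is commensurable with $L$, so $(\Sigma v,v)\cong(\Sigma/\chi_L,1)$. Hence for $h\ge0$ the finite sum
$$\sum_{L'\ni v,\ \ind(L',v)\le h}\overline{\Psi(L',v)}$$
over the $L'$ commensurable with $L$ depends only on $\chi_L$. Since $\Sigma v\subset L'\subset s^{-h}\Sigma v$, it depends only on $(\chi_L,s^{h+2})$. So it is a test function, and we insert it in (\ref{orth}).

For a pair of type $\mu$ we have $\ind(L',v)=\ind(L,v)-|\mu|$. Lemma~\ref{lem:pairs} turns (\ref{orth}) into
\begin{equation}\label{sum}
\sum_\mu S_\mu(h+|\mu|)=0,\qquad
S_\mu(k)=\Ex\Bigl[w^{-1}\,\Psi(L_A,v)\,\overline{\Psi(L'_A,v)}\;{\bf 1}_{\ind(L_A,v)\le k}\Bigr],
\end{equation}
with random $A\in\Omega_\mu$ and $v\in L_A$. We also allow $k=\infty$.

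{\bf Step 2. Cancellation.} Only $v\in L_A\cap L'_A$ contribute. By (\ref{Mt}), up to a constant factor we may take $v=\sum v_ie_i$ with $v_i$ random in $s^{\max(0,\mu_i)}\Sigma$, independently of $A$. Note that $w$ depends only on $\mu$ and $A_0$.

(a) \emph{If $\mu_m>0$, then $S_\mu(\infty)=0$.} Let $t<m$ be the number of $i$ with $\mu_i\le0$. Then $\bar v$ lies in the proper submodule $N_t$ generated by $e_1,\dots,e_t$. Translate $A$ by $sZ$, where $Z\in M_m(O)$ is supported on the positions $(i,j)$ with $i\le t<j$. This preserves $\Omega_\mu$ and does not change $A'$ modulo $s^2$, so it does not change $\Psi(L'_A,v)$. It multiplies $\varepsilon(L_A,x)$ by $\psi(\tr A_0^{-1}XZ)$. As $A_0$ is block triangular, this character of $Z$ is trivial only if $xN_t\subset N_t$. That is impossible when $O[x]\bar v=N$. So the average over $Z$ vanishes.

(b) \emph{Suppose $\mu_t<0$, and either $t=m$ or $\mu_{t+1}-\mu_t\ge d\ge1$. Then $S_\mu(k)=0$ for $k\le d$ and for $k=\infty$.} The image of $v$ in $L'_A/sL'_A$ lies in the proper submodule generated by the $s^{\mu_i}e_i$ with $i>t$, and $A'_0$ is block triangular for this division of the indices. Translate $A'$ by $sZ$, with $Z$ supported on the positions $(i,j)$ with $j\le t<i$. This preserves $\Omega_\mu$ and does not change $A$ modulo $s^{d+1}$. So it does not change $\Psi(L_A,v)$. By Nakayama's lemma it does not affect the condition $\ind(L_A,v)\le k$ either. Now argue as in (a), with the roles of $L_A$ and $L'_A$ exchanged.

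By (a) and (b), $S_\mu(\infty)=0$ for all $\mu\ne0$. Now suppose $S_\mu(k)\ne0$ with $k$ finite. Then $k\ge0$. For some $A$ and $v$ we have $s^kL_A\subset\Sigma v\subset L'_A$, so $\mu_m\le k$. By (b), $\mu_m\ge0$ and every gap following a negative entry of $\mu$ is at most $k$. Thus
\begin{equation}\label{range}
k\ge0,\qquad \|\mu\|:=\max_i|\mu_i|\le mk .
\end{equation}

{\bf Step 3. Passing to the limit.} In (\ref{sum}) keep only those $\mu$ for which (\ref{range}) holds with $k=h+|\mu|$. They include $\mu=0$. For all of them $h\le(1+m^2)k$, so $1+h+\|\mu\|=O(1+k)$. By Lemma~\ref{lem:mom} and Markov's inequality,
$$|S_\mu(k)-S_\mu(\infty)|=O\bigl((1+k)^{-m-1}\bigr)=O\bigl((1+h+\|\mu\|)^{-m-1}\bigr),$$
uniformly in $\mu$ and $h$. The sum of these errors over $\mu\in\Z^m$ tends to zero as $h\to\infty$. Hence $S_0(\infty)=0$, that is, $\iint|\Psi|^2\,dv\,dL=0$.

For fixed $N$ and $\bar v$, the numbers $\varepsilon(L_A,x)$ with distinct $x$ are distinct characters of $A_1$. They are linearly independent, so $\xi=0$. \ep

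\section{The composition law}\label{s:law}

\subsection{Composition of ideals}

For $R=\Z[x]/(f)$, an ideal is the same as a family of ideals $I_p$ of the rings $R_p=R\otimes\Z_p$, with $I_p=R_p$ for almost all $p$. The Hecke operators at $p$ act on the component $I_p$.

\begin{theorem}\label{thm:main}
Let $R=\Z[x]/(f)$ or $O[x]/(f)$, with $f$ monic of nonzero discriminant. On the $\Q$-vector space with basis the ideals of $R$ there is a unique commutative and associative product $[I]*[J]=\sum_Kc(I,J,K)[K^*]$ such that:
\begin{itemize}
\item[\rm(i)] $[I]*[J]=[IJ]$ for invertible $I$;
\item[\rm(ii)] $c(I,J,K)$ is symmetric and equals $c(I^*,J^*,K^*)$;
\item[\rm(iii)] $c(I,J,K)=0$ unless $(I,J,K)$ is balanced;
\item[\rm(iv)] $H[J]=H[R]*[J]$ for every Hecke operator $H$.
\end{itemize}
\end{theorem}

\pf We begin with the local case. Let $\cal A$ be the complex algebra generated by the Hecke operators, their adjoints and the translations. It is commutative by Proposition~\ref{prop:comm}. For an ideal $I\subset R$, Theorem~\ref{thm:span} provides a test function with $H_\phi[R]=[I]$. So for every ideal $I$ there is an operator $a_I$, a translate of a Hecke operator, with $a_I[R]=[I]$.

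An element of $\cal A$ that kills $[R]$ kills every $a_I[R]$, and so is zero. Thus $a\mapsto a[R]$ is a bijection from $\cal A$ onto the complex span of the ideals. We transport the product of $\cal A$, so that $[I]*[J]=a_I[J]$. Invertible ideals of the semilocal ring $R$ are principal. Hence (i) and (iv) hold, and they determine the product. By Lemma~\ref{lem:prop}(iii) and the uniqueness of $a_I$, the entries of $a_I$ are fixed by $\Aut\C$. So they are rational.

Let $\sigma[J]=[J^*]$. By Lemma~\ref{lem:prop}(ii), $\sigma H_\phi\sigma$ is the transpose of $H_\phi$. The same is true for translations. Therefore $\sigma a_I\sigma=a_I^t=a_I^\dagger$. This operator lies in $\cal A$ and takes $[R]$ to $[I^*]$, whence
$$\sigma a_I\sigma=a_I^t=a_{I^*}.$$
It follows that $\sigma$ is an automorphism of the product. It also follows that the coefficient of $[R]$ in $[M]*[K]$ is $1$ if $M=K^*$, and $0$ otherwise. So $c(I,J,K)$ is the coefficient of $[R]$ in $[I]*[J]*[K]$, which proves (ii).

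Suppose $c(I,J,K)\ne0$, and let $t\in I^*\cap E^\times$. Then $tI\subset R$, so $a_{tI}$ is a Hecke operator, and $[tK^*]$ occurs in $a_{tI}[J]$. Hence $tK^*\subset J$ and $\Nm(tK^*)=\Nm(tI)\Nm(J)$. The second relation says that $\Nm(I)\Nm(J)\Nm(K)=1$. The elements $t$ span $I^*$, so the first gives $I^*J^*K^*\subset R$. Applying this to the dual triple proves (iii).

In the global case put $c(I,J,K)=\prod_pc(I_p,J_p,K_p)$. This defines the tensor product of the local algebras, restricted with respect to their units $[R_p]$. All the assertions follow from the local ones. \ep

\begin{rem}\rm
Some restriction on the singularities of $R$ is necessary. For a maximal ideal $\mathfrak p$, properties (iii) and (iv) show that $[\mathfrak p]$ acts by the operator $T$ which sends $[J]$ to the sum of the $[M]$ with $J/M\cong R/\mathfrak p$. By (ii), $T$ is normal. For any Gorenstein order and non-invertible $\mathfrak p$, the numbers $\|T[\mathfrak p]\|^2$ and $\|T^\dagger[\mathfrak p]\|^2$ count the hyperplanes in $\mathfrak p/\mathfrak p^2$ and the lines in the two-dimensional space $\mathfrak p^*/\mathfrak p$. So $T$ is not normal at a point of embedding dimension three or more. \hfill$\square$
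\end{rem}

\subsection{Composition of ideal classes}

Let $R=\Z[x]/(f)$. By Theorem~\ref{thm:main}(i), the product descends to the finite-dimensional $\Q$-vector space ${\cal H}(f)$ with basis the ideal classes. Let $\tau$ be the linear form on ${\cal H}(f)$ that extracts the coefficient of the principal class.

\begin{cor}\label{cor:char}
The algebra ${\cal H}(f)$ is semisimple, and the Hecke operators act on ${\cal H}(f)\otimes\C$ with one-dimensional joint eigenspaces. The number of characters $\omega:{\cal H}(f)\to\C$ equals the number of ideal classes. They satisfy $\omega(I^*)=\overline{\omega(I)}$, and there are numbers $\rho_\omega>0$ such that
$$\tau\bigl([I_1]*\dots*[I_k]\bigr)=\sum_\omega\rho_\omega\,\omega(I_1)\cdots\omega(I_k).$$
\end{cor}

\pf By (i) and (ii), $\tau([I]*[J^*])$ is the number of $t\in E^\times/R^\times$ with $I=tJ$. It is zero for distinct classes, and it is $[(I:I)^\times:R^\times]$ for equal ones. So $\tau(a*\sigma\bar b)$ is a positive definite Hermitian form, for which multiplication by $[I]$ is adjoint to multiplication by $[I^*]$. The spectral theorem shows that ${\cal H}(f)\otimes\C$ has an orthogonal basis of idempotents $e_\omega$. Take $\rho_\omega=\tau(e_\omega)$. The Hecke operators generate the algebra, so they separate the $e_\omega$. \ep

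\section{The cube laws in degrees two and three}\label{s:small}

Two triples of ideals are \emph{equivalent} if they have the form $(I,J,K)$ and $(t_1I,t_2J,t_3K)$ with $t_i\in E^\times$ and $t_1t_2t_3=1$.

\subsection{Quadratic rings}

\begin{prop}\label{prop:quad}
Let $n=2$. Then $c(I,J,K)=1$ if $IJK\subset R$ and $\Nm(I)\Nm(J)\Nm(K)=1$, and $c(I,J,K)=0$ otherwise.
\end{prop}

\pf We work locally. After scaling, $I=\langle\pi^k,\theta-a\rangle$, and then $Q_{a,k}[R]=[I]$. So $[I]*[J]=Q_{a,k}[J]$ has coefficients $0$ and $1$. Suppose $M=K^*$ satisfies $IJ\subset M$ and $[J:M]=q^k$. The two elementary divisors of $M$ relative to $J$ have exponents at most $k$, with sum $k$. Hence $M\subset J$, and $[M]$ occurs. The converse is Theorem~\ref{thm:main}(iii). \ep

By \cite[Theorem~11]{bh1}, the $\SL_2(\Z)^3$-orbits of cubes whose discriminant is that of $R$ correspond to the equivalence classes of oriented triples satisfying these two conditions. Thus our product is the cube law, with all cubes admitted.

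\begin{example}\rm
For discriminant $-12$ the classes are $R=\Z[\sqrt{-3}]$ and the class $I$ of the imprimitive form $2x^2+2xy+2y^2$. Here $[I]*[I]=3[R]$ in ${\cal H}(f)$. For discriminant $-16$ and the form $2x^2+2y^2$ one finds $[I]*[I]=2[R]+[I]$. \hfill$\square$
\end{example}

\subsection{Rank one elements of $E_6$}

Let $V_1,V_2,V_3$ be copies of $\Z^3$. Removing the central vertex of the extended Dynkin diagram of $E_6$ decomposes the lattice spanned by a Chevalley basis as
$$\lie_\Z=\lie_0\ \oplus\ (V_1\otimes V_2\otimes V_3)\ \oplus\ (V_1\otimes V_2\otimes V_3)^\vee .$$
The coroot of $e_i\otimes e_j\otimes e_k$ is the traceless part of $(E_{ii},E_{jj},E_{kk})$. Hence $\lie_0$ consists of the triples $(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_a\in\End V_a$ and equal traces, modulo $\Z(1,1,1)$. We write an element of $\lie_\Z$ as $X=(\gamma_1,\gamma_2,\gamma_3;S,T)$, where $S$ is a tensor and $T$ a trilinear form. We say that $X$ has \emph{characteristic polynomial $f$} if $\gamma_1$ does for some representative, which is then unique.

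The root vectors $x_i=e_i\otimes e_i\otimes e_i$ and their duals $x_i^\vee$ generate a copy of $\mathfrak{sl}_3$. We choose the sign of the above decomposition so that $x_1,x_2,x_3$ correspond to $E_{23},E_{31},E_{12}$, and the $x_i^\vee$ to their transposes.

\begin{lemma}\label{lem:nf}
Work over $\overline\Q$. Suppose $\gamma_1$ has characteristic polynomial $f$, with distinct roots $\theta_i$, and put $\delta=(\theta_3-\theta_2)(\theta_1-\theta_3)(\theta_2-\theta_1)$. Then $X$ has rank one if and only if, in suitable bases of determinant one,
\begin{equation}\label{nf}
\begin{gathered}
\gamma_1=\gamma_2=\gamma_3={\rm diag}(\theta_1,\theta_2,\theta_3),\qquad S=\sum S_ix_i,\qquad T=\sum T_ix_i^\vee,\\
S_iT_i=-f'(\theta_i),\qquad T_1T_2T_3=\delta .
\end{gathered}
\end{equation}
\end{lemma}

\pf An element as in the first line of (\ref{nf}) lies in our copy of $\mathfrak{sl}_3$, where it is the matrix
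$$\begin{pmatrix}\theta_3-\theta_2&S_3&T_2\\ T_3&\theta_1-\theta_3&S_1\\ S_2&T_1&\theta_2-\theta_1\end{pmatrix}.$$
The second line says that this matrix has rank one. It is then conjugate to a root vector.

Let $Y$ be the set of $\SL_3^3$-conjugates of the elements (\ref{nf}). The triples $(\gamma_a)$ contribute $2+3\cdot6$ to its dimension, and $T$ contributes $2$. So $\dim Y=22$. The conditions on $S$ and $T$ do not depend on the choice of eigenbases of determinant one, and such bases can be chosen locally in families. Hence $Y$ is closed in the open set where $\gamma_1$ has distinct eigenvalues. The minimal nilpotent orbit of $E_6$ is irreducible of dimension $22$, so it meets this open set exactly in $Y$. \ep

Call a rank one element \emph{projective} if the three $R$-modules $(V_a,\gamma_a)$ are invertible.

\begin{theorem}\label{thm:e6}
Let $f\in\Z[x]$ be a monic cubic with nonzero discriminant. The $\SL_3(\Z)^3$-orbits of rank one elements of $\lie_\Z$ with characteristic polynomial $f$ correspond bijectively to the equivalence classes of balanced triples $(I_1,I_2,I_3)$ of ideals of $R=\Z[x]/(f)$. The projective orbits form a group isomorphic to $\Pic(R)^2$.
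\end{theorem}

\pf Let $X$ be such an element. By Lemma~\ref{lem:nf} each $V_a$ is isomorphic to an ideal $I_a$, with $\gamma_a$ acting as $\theta$. Moreover $T(y_1,y_2,y_3)=\lambda(ty_1y_2y_3)$ for some $t\in E^\times$. We scale the ideals so that $t=1$. This determines the triple up to equivalence.

The form $\lambda$ takes the value $1/f'(\theta_i)$ on the $i$-th primitive idempotent of $E\otimes\overline\Q$. Identify $V_a^\vee$ with $I_a^*$ through $\lambda$, and regard $S$ as a trilinear form on $I_1^*\times I_2^*\times I_3^*$. The relations $S_iT_i=-f'(\theta_i)$ then become
$$S(y_1,y_2,y_3)=-\lambda(y_1y_2y_3).$$
So $T$ and $S$ are integral exactly when $I_1I_2I_3\subset R$ and $I_1^*I_2^*I_3^*\subset R$.

Let $\eta_a=\pm1$ be the orientation of the basis of $V_a$ relative to $1,\theta,\theta^2$. The determinant of that basis relative to the idempotents is $-\eta_a\Nm(I_a)\delta$. Since $\prod f'(\theta_i)=-\delta^2$, the last relation in (\ref{nf}) becomes $\prod\eta_a\Nm(I_a)=1$. Hence the triple is balanced, and $\eta_1\eta_2\eta_3=1$.

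Conversely, a balanced triple with bases satisfying $\eta_1\eta_2\eta_3=1$ defines a rank one element by the same formulas. The bases are unique up to the group of $(g_a)\in\GL_3(\Z)^3$ with $\prod\det g_a=1$. This group is generated by $\SL_3(\Z)^3$ and by triples of signs which act trivially. This proves the bijection.

A triple of invertible ideals is balanced if and only if $I_3=(I_1I_2)^{-1}$. The equivalence classes of such triples form the group $\Pic(R)^2$. \ep

\subsection{The structure constants for cubic rings}

Let $n=3$. We say that $d$ \emph{divides} a triple $(I,J,K)$ if $\Nm(I)\Nm(J)\Nm(K)=1$, both $IJK$ and $I^*J^*K^*$ lie in $dR$, and $(\theta-a)/d$ preserves $I$, $J$ and $K$ for some integral scalar $a$. Thus $1$ divides exactly the balanced triples. Over $\Z$, the proof of Theorem~\ref{thm:e6} shows that $d$ divides the triple attached to $X$ if and only if $X/d\in\lie_\Z$.

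\begin{theorem}\label{thm:cubic}
For a monic cubic $f\in\Z[x]$ with nonzero discriminant, $c(I,J,K)$ is the sum of $d^2$ over the positive integers $d$ dividing $(I,J,K)$.
\end{theorem}

\pf Both sides are products of local factors, so we work over $O$. Let $\kappa(I,J,K)$ be the sum of $q^{2j}$ over the $j\ge0$ for which $\pi^j$ divides the triple. We must show that $c=\kappa$. Both functions are constant on equivalence classes.

For $a\in O$, integers $k\ge l\ge0$ and $\beta\in O/\pi^l$, put $z=\theta-a$ and
$$I_\beta=P_\beta\oplus Oz^2,\qquad P_\beta=\langle\pi^k+\beta z,\ \pi^lz\rangle .$$
Sums over $\beta$ below are restricted to those $\beta$ for which $I_\beta$ is an ideal. We first prove that
\begin{equation}\label{key}
\sum_\beta c(I_\beta,J,M^*)=\sum_\beta\kappa(I_\beta,J,M^*)
\end{equation}
for all ideals $J,M$. Both sides vanish unless $z^2J\subset M\subset J$ and $N=J/M$ has length $m=k+l$, so we assume this. Let $r$ be the length of $zN$. Let $\nu_1\ge\nu_2\ge\nu_3\ge0$ be the exponents of the elementary divisors of $\ker(z|_N)/zN$. Put $k'=k-r$ and $l'=l-r$, so that $\nu_1+\nu_2+\nu_3=k'+l'$.

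{\bf Step 1. The left side of (\ref{key}).} The coefficient of $[M]$ in $Q_{a,l}Q_{a,k}[J]$ counts the submodules of length $l$ between $zN$ and $\ker(z|_N)$. In the notation of the Appendix it is $g_{l'}(\nu)$. For $J=R$ the module $\ker(z|_N)/zN$ is cyclic, so the coefficient is $1$ if $r\le l$ and $0$ otherwise. In that case $r=l$ exactly when $M$ is one of the $I_\beta$. Hence, with $Q_{a,-1}=0$,
$$(Q_{a,l}Q_{a,k}-Q_{a,l-1}Q_{a,k+1})[R]=\sum_\beta[I_\beta].$$
By Theorem~\ref{thm:main}(iv), the left side of (\ref{key}) is $g_{l'}(\nu)-g_{l'-1}(\nu)$.

{\bf Step 2. Divisibility in the Freudenthal module.} Identify $\wedge^3(E\oplus E)$ with the Freudenthal module $F\oplus\End E\oplus\End E\oplus F$ of the cubic Jordan algebra $\End E$; compare \cite{kr}. We do this so that the image of a fixed generator of $\wedge^3J$ under $y\mapsto(y,Yy)$ is $(1,Y,Y^\#,\det Y)$, where $Y^\#$ is the adjugate. For $\Lambda=J\oplus M$ we then have
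$$\wedge^3\Lambda=O\ \oplus\ \Hom(J,M)\ \oplus\ \Hom(M,\pi^mJ)\ \oplus\ \pi^mO .$$
Write $z^3+b_1z^2+b_2z+b_3=0$. Put $z_1=z+b_1$ and $z_2=z^2+b_1z+b_2$, so that $z_2,z_1,1$ is the basis dual to $1,z,z^2$. For $Y=z-t$ we have
$$(1,Y,Y^\#,\det Y)\equiv W_0+tW_1\pmod{t^2},\qquad W_0=(1,z,z_2,-b_3),\quad W_1=(0,-1,z_1,-b_2).$$
For $p=p_0+p_1z$ with $p_0,p_1\in F$, put
$$W(p)=p_1W_0-p_0W_1=(p_1,\ \ p,\ \ p_1z_2-p_0z_1,\ \ p_0b_2-p_1b_3).$$
Finally let $D$ be the endomorphism $(y,y')\mapsto(y'-zy,\,zy'-z^2y)$ of $E\oplus E$.

We claim that $I_\beta$ is an ideal and $d=\pi^j$ divides $(I_\beta,J,M^*)$ if and only if
\begin{equation}\label{cond}
D\Lambda\subset d\Lambda,\qquad W(P_\beta)\subset d\wedge^3\Lambda,\qquad j\le k-l .
\end{equation}
In the given basis of $I_\beta$ the matrix of $z$ has a zero on the diagonal. So the scalar in the definition of divisibility may be taken to be $a$. The conditions to be checked are thus that $z/d$ preserves $I_\beta$, $J$ and $M$, that $I_\beta J\subset dM$, and that $I_\beta^*M\subset dJ$. Here $I_\beta^*$ is spanned by $1$ and the elements $\pi^{-m}(p_1z_2-p_0z_1)$ with $p\in P_\beta$.

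The four blocks of $D$ account for the action of $z/d$ on $J$ and $M$, and for the elements $z^2\in I_\beta$ and $1\in I_\beta^*$. The two middle components of $W$ account for the remaining generators of $I_\beta$ and $I_\beta^*$. The first component of $W$ and the inequality $j\le k-l$ together say that $zP_\beta\subset dI_\beta$. The last component says that $b_3+b_2z\in dP_\beta$. Since $zJ\subset dJ$ forces $d\mid b_1$, this means $z^3\in dI_\beta$. The claim follows.

{\bf Step 3. The right side of (\ref{key}).} The kernel and the image of $D$ both equal the graph of $z$. Projection to the first factor identifies $\Lambda\cap\ker D$ with $J_1=\{y\in J:zy\in M\}$, and $D\Lambda$ with $J_2=M+zJ$. Note that $J_1/J_2=\ker(z|_N)/zN$, and that $J/J_1$ has length $r$.

Choose a basis $y_i$ of $J_1$ such that the $\pi^{\nu_i}y_i$ form a basis of $J_2$. Put $u_i=(y_i,zy_i)$, and choose $w_i\in\Lambda$ with $Dw_i=\pi^{\nu_i}u_i$. The $u_i$ and $w_i$ form a basis of $\Lambda$, and $(0,y_i)\equiv\pi^{-\nu_i}w_i$ modulo $\ker D$. Expanding the wedge product of the vectors $u_i-t(0,y_i)$, we find that, up to a unit,
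$$\pi^rW(p)=(p_1+\rho p_0)\,u_1\wedge u_2\wedge u_3+p_0\sum_i\pi^{-\nu_i}U_i .$$
Here $\rho\in F$ is a constant, and $U_i$ is obtained from $u_1\wedge u_2\wedge u_3$ by replacing $u_i$ with $w_i$. So (\ref{cond}) reads
$$j\le\min(\nu_3,\ l',\ k'-\nu_1,\ k'-l'),\qquad \beta+\rho\pi^k\in\pi^{r+j}O .$$
For $j\ge0$ satisfying the inequality, every solution $\beta\in F$ lies in $O$, by the first component of $W$. There are $q^{l'-j}$ solutions modulo $\pi^l$. Hence the right side of (\ref{key}) is the sum of $q^{l'+j}$ over this range of $j$. By Lemma~\ref{lem:count} it equals the left side.

{\bf Step 4. Reduction.} Call an ideal \emph{reduced of level $l$} if it has the form $I_0=\langle\pi^k,\pi^lz,z^2\rangle$, with $z=\theta-a$ and $k\ge2l$. We claim that every ideal $I$ is a multiple of a reduced one.

Choose $l$ maximal such that some $\theta_0=(\theta-a)/\pi^l$ preserves $I$, and let $R_0=O[\theta_0]$. Then $\theta_0$ is not a scalar on $I^*/\pi I^*$. After scaling we may assume that $1$ and $\theta_0$ are part of a basis of $I^*$. Then $I^*/R_0$ is a cyclic $O$-module. Dually, $I\subset R_0^*=\pi^{2l}R_0$ with cyclic quotient. So
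$$I=\pi^{2l}\langle\pi^b,\ \theta_0-a_0,\ (\theta_0-a_0)^2\rangle$$
for some $b\ge0$ and $a_0\in O$, and this ideal is reduced.

Now let $k\ge2l$ in (\ref{key}), and let $\val\beta=i<l$. With $z'=z+\pi^k/\beta$ we have
$$I_\beta=\langle\pi^{k+l-i},\ \pi^iz',\ z'^2\rangle,$$
because $z'^2=z^2+2(\pi^k/\beta)z'-\pi^{2k}/\beta^2$. This is reduced of level $i<l$. By induction on the level, the terms of (\ref{key}) with $\beta\ne0$ agree. Hence so do the terms with $\beta=0$. \ep

\begin{example}\rm
Let $\alpha$ be a cubic integer and $p$ a prime. Put $R=\Z[p\alpha]$ and $I=\Z[\alpha]$, so that $I^*=p^2I$. The positive integers dividing $(I,I,p^3I)$ are $1$ and $p$. Hence $[p^{-1}I]$ occurs in $[I]*[I]$ with multiplicity $1+p^2$. \hfill$\square$
\end{example}

\section{Appendix: counting submodules}

Let $g_r(\nu)$ be the number of submodules of length $r$ in $\bigoplus_iO/\pi^{\nu_i}$. The following formula is a case of Butler's expression of the differences $g_l-g_{l-1}$ through Kostka polynomials \cite{bu}. We give a direct proof.

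\begin{lemma}\label{lem:count}
Let $\nu_1\ge\nu_2\ge\nu_3\ge0$, and let $k\ge l$ be integers with $k+l=\nu_1+\nu_2+\nu_3$. Then
$$g_l(\nu)-g_{l-1}(\nu)=\sum_{0\le j\le\min(\nu_3,\;l,\;k-\nu_1,\;k-l)}q^{l+j}.$$
\end{lemma}

\pf The case $\nu=0$ is clear. Otherwise put $\tilde\nu=(\nu_1-1,\nu_2,\nu_3)$ and $\nu'=(\nu_2,\nu_3)$. Sorting submodules by whether they project onto the first summand gives
$$g_r(\nu)=g_r(\tilde\nu)+q^{k+l-r}g_{r-\nu_1}(\nu').$$
By duality, $g_l(\nu)=g_k(\nu)$ and $g_k(\tilde\nu)=g_{l-1}(\tilde\nu)$. Taking $r=k$ and $r=l-1$, we obtain
$$g_l(\nu)-g_{l-1}(\nu)=q^lg_{k-\nu_1}(\nu')-q^{k+1}g_{l-1-\nu_1}(\nu').$$
The same recursion in rank two shows that $g_r(\nu')$ is the sum of $q^j$ over $0\le j\le\min(r,\nu_3,\nu_2+\nu_3-r)$. So the first term is the sum of $q^{l+j}$ over $0\le j\le\min(k-\nu_1,\nu_3,l)$.

If $l\le\nu_1$, the second term vanishes and the bound $j\le k-l$ is redundant. If $l>\nu_1$, the first sum runs up to $j=k-\nu_1$. In this case $2(l-\nu_1)\le\nu_3$, so the second term removes exactly the range $k-l<j\le k-\nu_1$. \ep

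\end{document}
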